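# Wavelet renormalization of interacting scalar fields: scaling limit, sharp lattice error, and the exact light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stottmeister, Morinelli, Morsella and Tanimoto obtained the free scalar field as a scaling limit of harmonic lattices under a wavelet renormalization group. They asked whether the scheme converges for $P(\phi)_2$. We prove that it does on the circle, at every coupling. The renormalized states converge in norm, and time-smeared correlation functions converge at the rate $\varepsilon^2|\log\varepsilon|^{\deg P-1}$ for sufficiently regular wavelets. We compute the exact leading lattice error of every energy level. We also prove a Lieb–Robinson bound with velocity exactly one for interacting lattice fields near the continuum limit, including $P(\phi)_2$ and $\phi^4_3$.

## 1. Introduction and results

### 1.1 Previous work

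The main theorem of [1], proved in detail in [2], concerns harmonic lattices. Their ground states and dynamics converge under the wavelet renormalization group to those of the free field, and Lieb–Robinson bounds give causality with some velocity $c'>1$. The method was extended to free fermions in [3].

For $P(\phi)_2$, convergence of the Euclidean lattice approximation is classical [4]. Rodriguez Zarate and Thiemann [5] identify $P(\phi)_2$ as a fixed point of a Dirichlet-kernel flow, at the level of matrix elements between free coherent states. The expectation that Hamiltonian lattice errors are of order $\varepsilon^2$, up to logarithms, comes from Symanzik's effective theory [6, 7]. I know of no nonperturbative proof of it for these models.

Lieb–Robinson bounds for mildly anharmonic lattices are due to [8]. Lemm and Siebert [9] and Shang, Kim and Kuwahara [10] recently treated lattice $\phi^4$ at fixed spacing, uniformly in the volume. Their best cones have radius $O(t^3)$, or $O(t\log^2t)$ for stationary states. These do not give a finite velocity in the continuum limit, where the lattice time is of order $1/\varepsilon$.

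### 1.2 The scaling limit

Let $\mathbb T$ be the circle of length $\ell$. Put $\varepsilon=\varepsilon_M=2^{-M}\varepsilon_0$, with $\ell/\varepsilon_0$ even, and $\Lambda_\varepsilon=\varepsilon\mathbb Z/\ell\mathbb Z$. Fix $m>0$ and a real polynomial $P$ of even degree $n\ge2$ with leading coefficient $\lambda>0$. With $[q_x,p_y]=i\delta_{xy}$, define

$$H_\varepsilon=\frac1{2\varepsilon}\sum_{x\in\Lambda_\varepsilon}{:}p_x^2+(q_{x+\varepsilon}-q_x)^2+\varepsilon^2m^2q_x^2{:}\;+\;\varepsilon\sum_{x\in\Lambda_\varepsilon}{:}P(q_x){:},$$

$$H=\int_{\mathbb T}{:}\tfrac12(\pi^2+\phi'^2+m^2\phi^2)+P(\phi){:}\,dx .$$

Wick ordering refers to the respective free vacuum of mass $m$. Let $\omega_\varepsilon,\omega$ be the interacting ground states, with vectors $\Omega_\varepsilon,\Omega$. Let $E_i(\varepsilon),E_i$ be the eigenvalues, in increasing order with multiplicity.

Let $s$ be a real, compactly supported scaling function. Thus $\int s=1$, its integer translates are orthonormal, and $s(x)=\sqrt2\sum_jh_js(2x-j)$. Let $\mathcal V_M$ be the space of functions

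$$f=\sum_{x\in\varepsilon\mathbb Z}f_\varepsilon(x)\,s\big((\cdot-x)/\varepsilon\big),\qquad f_\varepsilon\text{ real and }\ell\text{-periodic}.$$

These spaces increase with $M$. For $z=(f,g)\in\mathcal V_N^2$ and $M\ge N$, put

$$X_\varepsilon(z)=\sum_{x\in\Lambda_\varepsilon}\big(\varepsilon f_\varepsilon(x)q_x+g_\varepsilon(x)p_x\big),\qquad X(z)=\phi(f)+\pi(g).$$

The scaling maps $\alpha^N_M$ and $\alpha^N_\infty$ of [1] send the Weyl operator $e^{iX_{\varepsilon_N}(z)}$ to $e^{iX_{\varepsilon_M}(z)}$ and $e^{iX(z)}$, respectively.

Write $A(t)=e^{itH}Ae^{-itH}$ and $A[\varphi]=\int\varphi(t)A(t)\,dt$. Lattice observables are evolved with $H_\varepsilon$. Sobolev spaces are denoted by $\mathsf H^\sigma$.

**Theorem 1.** Let $s\in\mathsf H^\sigma$ with $\frac12\le\sigma\le\frac32$, and put
$$\delta_\varepsilon=\varepsilon^2|\log\varepsilon|^{n-1}+\varepsilon^{2\sigma-1}.$$
Fix $N$ and $z_1,\dots,z_r\in\mathcal V_N^2$, and let $M\to\infty$.

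**(a) States.** $\|\omega_\varepsilon\circ\alpha^N_M-\omega\circ\alpha^N_\infty\|$ tends to zero, and is $O(\delta_\varepsilon^{1-\eta})$ for every $\eta>0$. The GNS representation of the scaling limit is the Fock representation with cyclic vector $\Omega$. Conversely, if $s\notin\mathsf H^{1/2}$ and $N$ is large, no limit point of $\omega_\varepsilon\circ\alpha^N_M$ is a regular state.

**(b) Correlation functions.** Let each $A_i$ be $X(z_i)$ or $e^{iX(z_i)}$, with lattice version $A_{i,\varepsilon}$. For Schwartz functions $\varphi_i$,
$$\big|\omega_\varepsilon(A_{1,\varepsilon}[\varphi_1]\cdots A_{r,\varepsilon}[\varphi_r])-\omega(A_1[\varphi_1]\cdots A_r[\varphi_r])\big|\le C\delta_\varepsilon .$$

**(c) Sharp times.** For Weyl operators, $\omega_\varepsilon(A_{1,\varepsilon}(t_1)\cdots A_{r,\varepsilon}(t_r))$ converges locally uniformly in the times to $\omega(A_1(t_1)\cdots A_r(t_r))$. If $\sigma>\frac12$, the error is $O(\varepsilon^\kappa)$ for some $\kappa>0$. Also $\omega_\varepsilon(A_\varepsilon A'_\varepsilon(t))\to\omega(AA'(t))$ for monomials $A,A'$ in the fields $X(z_i)$.

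**(d) Exact leading error.** For every $i$,
$$E_i(\varepsilon)-E_i=-\frac{n\cdot n!}{64}\,\lambda^2\ell\,\varepsilon^2\Big(\frac{|\log\varepsilon|}{2\pi}\Big)^{n-1}(1+o(1)).$$

Dyadic spatial translations are included, since they preserve $\bigcup_N\mathcal V_N$. The Daubechies functions D4, D6, D8 have Sobolev exponents about $1$, $1.41$, $1.77$ [11]. So D8 already gives the rate $\varepsilon^2|\log\varepsilon|^{n-1}$.

### 1.3 The light cone

Now take a lattice of spacing $\varepsilon$ in a $d$-dimensional torus of side $\ell$, where $\ell/\varepsilon$ is even and $c\le\ell\le1/\varepsilon$. Suppose that, up to a constant,

$$\varepsilon H_\varepsilon=\tfrac12\sum_xp_x^2+\tfrac12\sum_{\langle xy\rangle}(q_x-q_y)^2+\sum_xU(q_x),\qquad U(q)=g\Big(q^n+\sum_{i<n}c_iq^i\Big).\tag{1}$$

Here $n\ge 2$ is even, $c\varepsilon^2\le g\le C\varepsilon^\alpha$ for some $\alpha\in(0,2]$, and $|c_i|\le|\log\varepsilon|^C$.

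Free fields in every dimension and $P(\phi)_2$ have this form with $\alpha=2$. So does $\phi^4_3$, with $\alpha=1$. There $q=\varepsilon^{1/2}\phi$ and $g=\lambda\varepsilon$, and the bare squared mass, which is $O(1/\varepsilon)$, gives $c_2=O(1)$.

**Theorem 2.** Put $\beta=\alpha/(8n(d+2))$, and fix $k,r,t_0$. Let $A,A'$ be monomials of degree at most $k$ in the $q_x,p_x$, supported in sets $S,S'$. If $|t|\le t_0$ and the Euclidean distance satisfies $\operatorname{dist}(S,S')\ge|t|+\varepsilon^\beta$, then for small $\varepsilon$
$$\big\|\,[A(t),A']\;\mathbf 1\big(H_\varepsilon-\inf H_\varepsilon\le1/\varepsilon\big)\big\|\le C_{k,r,t_0}\,\varepsilon^r .$$

The error beats every power of $\varepsilon$, so the bound passes to wavelet-smeared fields. Velocity one is optimal, as the free field shows.

The constants in Theorem 1 depend on $\ell$. We do not treat its infinite-volume limit or Lorentz boosts, and we do not construct a scaling limit for $\phi^4_3$.

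## 2. Estimates uniform in the spacing

In Sections 2–5, the value $\varepsilon=0$, or the absence of a subscript, refers to the continuum. Constants $C$ and exponents $b$ may increase from line to line. They never depend on $\varepsilon$ or on the dyadic index $j$.

### 2.1 A common Hilbert space

Let $\Gamma=\frac{2\pi}\ell\mathbb Z$ and $\Gamma_\varepsilon=\Gamma\cap[-\pi/\varepsilon,\pi/\varepsilon)$. The real functions $e_k(x)=\ell^{-1/2}(\cos kx+\sin kx)$ form an orthonormal basis of $L^2(\mathbb T)$. Those with $k\in\Gamma_\varepsilon$ form one of $L^2(\Lambda_\varepsilon,\varepsilon\sum_x)$.

Put $\gamma(k)^2=m^2+k^2$. Put $\gamma_\varepsilon(k)^2=m^2+4\varepsilon^{-2}\sin^2(\varepsilon k/2)$ on $\Gamma_\varepsilon$, and $\gamma_\varepsilon=\gamma$ elsewhere. Then

$$\tfrac2\pi\gamma\le\gamma_\varepsilon\le\gamma,\qquad\gamma-\gamma_\varepsilon\le C\varepsilon^2k^2\gamma.\tag{2}$$

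Identify the Fock space over $\ell^2(\Gamma)$ with $L^2$ of the independent standard Gaussians $\xi_k=a_k+a_k^*$. Represent

$$q_x=\sum_{k\in\Gamma_\varepsilon}(2\gamma_\varepsilon)^{-1/2}e_k(x)\xi_k,\qquad p_x=\varepsilon\sum_{k\in\Gamma_\varepsilon}(\gamma_\varepsilon/2)^{1/2}e_k(x)\,i(a_k^*-a_k).$$

The fields $\phi,\pi$ are the analogous sums for $q_x,p_x/\varepsilon$, with $\Gamma$ and $\gamma$. Put

$$B_\varepsilon=1+\sum_{k\in\Gamma}\gamma_\varepsilon(k)a_k^*a_k,\qquad V_\varepsilon=\varepsilon\sum_x{:}P(q_x){:},\qquad V=\int{:}P(\phi){:}\,dx.$$

Up to a common additive constant, we may take $H_\varepsilon=B_\varepsilon+V_\varepsilon$. The modes outside $\Gamma_\varepsilon$ decouple and have energy at least $\pi/\varepsilon$, so they do not affect Theorem 1.

Let $\mathcal N$ be the number operator, and put $|\psi|_r=\|(1+\mathcal N)^r\psi\|$ for real $r$. We use three classical facts, due to Nelson, Glimm–Jaffe, Segal and Simon–Høegh-Krohn; see [12, 13].

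- **(F1)** If $F$ lies in the sectors with at most $n$ particles, then $\|F\|_{L^p}\le Cp^{n/2}\|F\|$ for $p\ge2$. Multiplication by $F$ satisfies $|F\psi|_r\le C_r\|F\|\,|\psi|_{r+n/2}$.
- **(F2)** $e^{-tB_\varepsilon}$ is a contraction from $L^2$ to $L^p$ for $p=1+e^{2mt}$.
- **(F3)** Let $Y$ be real, with $Y,e^{-Y}\in\bigcap_{p<\infty}L^p$. Then $B_\varepsilon+Y$ is essentially self-adjoint on $D(B_\varepsilon)\cap D(Y)$. It has a lower bound depending only on $m$ and the $L^p$ norms of $e^{-Y}$. Its semigroup is positivity improving and is given by the Feynman–Kac formula.

For $j\ge0$, let $Q_j$ be conditional expectation onto $\{\xi_k:|k|\le2^j\}$. Put

$$Q_{-1}=0,\qquad\Delta_j=Q_j-Q_{j-1},\qquad R_j=1-Q_{j-1},$$

$$\tau_j=2^{-j/2}(1+j)^{(n-2)/2},\qquad\theta_j=\min(1,\varepsilon^24^j).$$

These projections commute with $\mathcal N$ and every $B_\varepsilon$, and

$$B\ge c2^j\ \text{ on }\operatorname{Ran}R_j,\qquad0\le B-B_\varepsilon\le C\theta_jB\ \text{ on }\operatorname{Ran}Q_j.\tag{3}$$

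### 2.2 The interaction

**Lemma 1.** $\|\Delta_jV_\varepsilon\|\le C\tau_j$ for $\varepsilon\ge0$. Moreover, $F_j:=\Delta_j(V_\varepsilon-V)$ satisfies $\|F_j\|\le C\theta_j\tau_j$.

*Proof.* The constant and linear terms of $P$ involve only $\xi_0$ and do not depend on $\varepsilon$. For the monomial of degree $r\ge2$ and $j\ge1$, Wick's theorem gives

$$\|\Delta_jV_\varepsilon^{(r)}\|^2=r!\,\ell^{2-r}\sum\prod_{i=1}^r\frac1{2\gamma_\varepsilon(k_i)}.\tag{4}$$

The sum runs over $k_i\in\Gamma_\varepsilon$ with $2^{j-1}<\max|k_i|\le2^j$ and $\sum k_i\in\frac{2\pi}\varepsilon\mathbb Z$. In the continuum the last condition is $\sum k_i=0$. For $j=0$ the corresponding sum has boundedly many terms.

The largest momentum is determined by the others, and its modulus is at most the sum of their moduli. So the second largest is comparable to $2^j$. The largest contributes $O(2^{-j})$, the sum over the second contributes $O(1)$, and each remaining sum contributes $O(1+j)$. This proves the first bound.

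If $n2^j<\pi/\varepsilon$, the lattice sum defining $Q_jV_\varepsilon$ equals the corresponding integral. In the plane-wave basis, the kernels of $Q_jV_\varepsilon^{(r)}$ and $Q_jV^{(r)}$ then differ by the factor

$$\prod_i\big(\gamma(k_i)/\gamma_\varepsilon(k_i)\big)^{1/2}=1+O(\theta_j).\tag{5}$$

Otherwise $\theta_j\ge c$, and the triangle inequality suffices. ∎

Nelson's argument now applies uniformly. The truncated field has variance $O(1+j)$, so $Q_jV_\varepsilon\ge-C(1+j)^{n/2}$. Also $\|R_{j+1}V_\varepsilon\|_{L^p}\le Cp^{n/2}2^{-j/4}$. Chebyshev's inequality with $p=c2^{j/(2n)}$ gives

$$\Pr\big(V_\varepsilon<-C(1+j)^{n/2}-1\big)\le C\exp(-c2^{j/(2n)}).$$

Hence every $L^p$ norm of $e^{-V_\varepsilon}$ is uniformly bounded. By (F3), after adding a constant to $P$, we may assume

$$B_\varepsilon+2V_\varepsilon\ge1,\qquad\text{hence}\qquad H_\varepsilon\ge\tfrac12(B_\varepsilon+1).\tag{6}$$

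Since $B^{-1}$ is compact, each $H_\varepsilon$ has discrete spectrum and a unique positive ground state.

For $\psi\in D(H_\varepsilon)$, testing against polynomials in the $\xi_k$ gives

$$B_\varepsilon\psi=H_\varepsilon\psi-V_\varepsilon\psi\tag{7}$$

in each particle sector, with the last term defined by (F1).

### 2.3 Regularity of low-energy vectors

The next lemma is a uniform version of Rosen's higher-order estimate [14].

**Lemma 2.** For every $r$ there are $b,C$ such that $|\psi|_r\le C\|H_\varepsilon^b\psi\|$ for all $\varepsilon\ge0$.

*Proof.* By dyadic summation, it suffices to bound $|\psi|_r$ polynomially in $E$ for unit vectors in $\mathcal L=\operatorname{Ran}\mathbf 1(H_\varepsilon\le E)$.

Feynman–Kac and Cauchy–Schwarz give the pointwise bound
$$|e^{-tH_\varepsilon}F|\le\big(e^{-t(B_\varepsilon+2V_\varepsilon)}|F|\big)^{1/2}\big(e^{-tB_\varepsilon}|F|\big)^{1/2}.$$
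By (6), (F2) and Hölder's inequality, $e^{-tH_\varepsilon}$ is a contraction from $L^2$ to $L^{p_0}$, where $\frac12-\frac1{p_0}=\frac14\tanh(mt)$. Taking $t=1/E$ gives $\|\psi\|_{L^{p_0}}\le e$ with $\frac12-\frac1{p_0}\ge c/E$.

Let $\nabla=(\partial/\partial\xi_k)_k$ and $\|F\|_{i,p}=\sum_{l\le i}\|\nabla^lF\|_{L^p}$, with Hilbert–Schmidt norms on tensors. Mehler's formula and Bessel's inequality give, for Hilbert-valued $F$,
$$|\nabla e^{-t\mathcal N}F|^2\le(e^{2t}-1)^{-1}e^{-t\mathcal N}|F|^2.$$
The operator $e^{-tB_\varepsilon}$ is $e^{-t}e^{-tm\mathcal N}$ times a Markov operator. Also $\nabla^le^{-tB_\varepsilon}=(e^{-t\gamma_\varepsilon})^{\otimes l}e^{-tB_\varepsilon}\nabla^l$. Integrating over $t$ yields
$$\|B_\varepsilon^{-1}F\|_{i+1,p}\le C_i\|F\|_{i,p}\qquad(p\ge2).$$

Let $M(i,p)$ be the supremum of $\|\psi\|_{i,p}$ over unit vectors of $\mathcal L$. The operator $H_\varepsilon$ preserves $\mathcal L$ and has norm at most $E$ there. So (7), Leibniz's rule and (F1), in its Hilbert-valued form, give
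$$M(i+1,p')\le C_i(E+q^{n/2})M(i,p),\qquad\tfrac1{p'}=\tfrac1p+\tfrac1q\le\tfrac12.$$
For integer $r\ge1$, start from $p_0$ and iterate $2r$ times with $q=2rE/c$. The norm $\|\cdot\|_{2r,2}$ is equivalent to $|\cdot|_r$. ∎

Put $\nu=\sigma-\frac12\in[0,1]$ and
$$[\zeta]=\sup_{j\ge0}\frac{\|R_j\zeta\|}{\tau_j+2^{-j\nu}}.$$
Then $\|\zeta\|\le2[\zeta]$. By (3) and (6),

$$[H_\varepsilon^{-1}\zeta]\le C\|\zeta\|.\tag{8}$$

**Lemma 3.** For $\varepsilon\ge0$ and every $r$,

$$2^j|R_j\psi|_r+|BR_j\psi|_r\le C\tau_j\|H_\varepsilon^b\psi\|,\tag{9}$$

$$2^j|R_jH_\varepsilon^{-1}\zeta|_{-n}\le C(\tau_j+2^{-j\nu})[\zeta].\tag{10}$$

*Proof.* From (3), (7) and (F1),

$$|R_j\psi|_r\le C2^{-j}\big(|H_\varepsilon\psi|_r+|\psi|_{r+n/2}\big).\tag{11}$$

The projection $R_j$ annihilates $(Q_{j-1}V_\varepsilon)(Q_{j-1}\psi)$. Therefore

$$B_\varepsilon R_j\psi=R_jH_\varepsilon\psi-R_j\big[(R_jV_\varepsilon)\psi+(Q_{j-1}V_\varepsilon)R_j\psi\big].\tag{12}$$

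By Lemma 1 and (11), the left side of (9) is at most
$$C|R_jH_\varepsilon\psi|_r+C\tau_j\big(|H_\varepsilon\psi|_{r+n/2}+|\psi|_{r+n}\big).$$
Taking $r=-n$ proves (10). For (9), apply (11) to $H_\varepsilon\psi$ and use Lemma 2. ∎

## 3. Comparison of the Hamiltonians

Put $D=H_\varepsilon-H$. By (9), vectors smooth for either Hamiltonian lie in $D(B)\cap C^\infty(\mathcal N)$, and hence in the domains of both. As in the Aubin–Nitsche duality argument of finite element theory, matrix elements of $D$ are much smaller than its action on vectors.

**Proposition 4.** For $\varepsilon',\varepsilon''\in\{0,\varepsilon\}$,

$$\|D\psi\|\le C\varepsilon^{1/3}\|H_{\varepsilon'}^b\psi\|,\tag{13}$$

$$|\langle H_{\varepsilon''}^{-1}\zeta,D\psi\rangle|\le C\delta_\varepsilon[\zeta]\,\|H_{\varepsilon'}^b\psi\|.\tag{14}$$

Moreover $\|H_\varepsilon^{-1}-H^{-1}\|\to0$ and $\|\Omega_\varepsilon-\Omega\|\le C\varepsilon^{1/3}$.

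*Proof.* Normalize $\|H_{\varepsilon'}^b\psi\|=1$. By (3), (9) and Lemma 1, $\|D\psi\|\le C\sum_j\theta_j\tau_j$. This gives (13).

Since $Q_{j-1}(F_jQ_{j-1}\psi)=0$, we have $\langle\chi,D\psi\rangle=\sum_jd_j$, where

$$d_j=\langle\Delta_j\chi,(B_\varepsilon-B)\Delta_j\psi\rangle+\langle R_j\chi,F_j\psi\rangle+\langle Q_{j-1}\chi,F_jR_j\psi\rangle.\tag{15}$$

Take $\chi=H_{\varepsilon''}^{-1}\zeta$. In the first two terms, pair $|\cdot|_{-n}$ with $|\cdot|_n$. In the third, use $\|\chi\|\le2[\zeta]$. Lemmas 1 and 3 give
$$|d_j|\le C\theta_j2^{-j}\tau_j(\tau_j+2^{-j\nu})[\zeta].$$
Now $\sum_j\theta_j2^{-j}\tau_j^2\le C\varepsilon^2|\log\varepsilon|^{n-1}$. The remaining sum is $O(\varepsilon^{2\nu})$, because $\theta_j\le(\varepsilon2^j)^{2\nu}$. This proves (14).

By (13), $H_\varepsilon^{-1}-H^{-1}\to0$ in norm on $\operatorname{Ran}\mathbf 1(H\le E)$. On the complement, (6) bounds both resolvents by $C\|B^{-1/2}\mathbf 1(H>E)\|$. This tends to zero as $E\to\infty$, by compactness.

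So the resolvents converge in norm, and the gap above the ground state stays open. Applying (13) to $\Omega$ gives the last assertion. ∎

**Lemma 5.** Let $\psi\in C^\infty(H)$ and $y(t)=(e^{-itH_\varepsilon}-e^{-itH})\psi$. Let $Z(t)$ be a $C^2$ vector function with $[Z]+\|\dot Z\|+\|\ddot Z\|\le(1+|t|)^{-3}$. Then
$$\Big|\int\langle Z(t),y(t)\rangle\,dt\Big|\le C\delta_\varepsilon\|H^b\psi\|.$$
The same holds with $H$ and $H_\varepsilon$ exchanged.

*Proof.* Normalize $\|H^b\psi\|=1$ and put $\psi_t=e^{-itH}\psi$. Then $y=H_\varepsilon^{-1}(i\dot y-D\psi_t)$. Insert this identity and integrate by parts, then repeat. By (14) and (8),
$$\int\langle Z,y\rangle\,dt=-\int\langle H_\varepsilon^{-2}\ddot Z,y\rangle\,dt+O(\delta_\varepsilon).$$
Duhamel's formula gives $y(t)=-i\int_0^te^{-i(t-t')H_\varepsilon}D\psi_{t'}\,dt'$. Using (14) and (8) again, the last integrand is at most $C\delta_\varepsilon|t|\,\|\ddot Z(t)\|$. The argument is symmetric in the two Hamiltonians. ∎

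## 4. Proof of Theorem 1(a)–(c)

### 4.1 Wavelet observables

Write $\Phi(u)=a^*(u)+a(u)$ and $W(u)=e^{i\Phi(u)}$. Then $X(z)=\Phi(u)$, where
$$u(k)=(2\gamma)^{-1/2}\langle e_k,f\rangle+i(\gamma/2)^{1/2}\langle e_k,g\rangle.$$
Likewise $X_\varepsilon(z)=\Phi(u_\varepsilon)$, where $u_\varepsilon$ is the lattice analogue, supported in $\Gamma_\varepsilon$.

Let $\mu=\int xs(x)\,dx$, and let $u'$ be the continuum vector of the translate $z(\cdot+\mu\varepsilon)$. This translation removes an error of first order in $\varepsilon$. It does not change continuum correlation functions, since $H$ and $\Omega$ are translation invariant.

Put $\hat f_\varepsilon(k)=\varepsilon\sum_{x\in\Lambda_\varepsilon}f_\varepsilon(x)e^{-ikx}$. Orthonormality of the translates of $s$ means $\sum_l|\hat s(\cdot+2\pi l)|^2=1$. Hence
$$\hat f(k)=\hat s(\varepsilon k)\hat f_\varepsilon(k),\qquad|\hat f_\varepsilon(k)|^2=\sum_l|\hat f(k+2\pi l/\varepsilon)|^2.$$
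Also $e^{i\mu t}\hat s(t)=1+O(t^2)$.

Put $v=u_\varepsilon-u'$ and $w=\gamma^{1/2}(|\hat f|+|\hat g|)$, so that $\gamma^\nu w\in\ell^2$ and $|u'|\le Cw$. For a small fixed $c$, the preceding identities and (2) give

$$|v(k)|\le C\varepsilon^2k^2w(k)\quad(|k|\le c/\varepsilon),\qquad\sum_{|k|>c/\varepsilon}|u_\varepsilon|^2\le C\sum_{|k|>c/\varepsilon}w^2.$$

Consequently $u_\varepsilon\to u$, and $\|u_\varepsilon-u\|\le C\varepsilon^\nu$. If $v_j$ denotes the restriction of $v$ to the $j$th dyadic shell, we also obtain

$$\|v_j\|\le C\theta_j2^{-j\nu},\qquad\sum_k(|u_\varepsilon|+|u'|)|v|\le C\varepsilon^{2\nu},\qquad\sum_{|k|>2^{j-1}}(|u_\varepsilon|^2+|u'|^2)\le C4^{-j\nu}.\tag{16}$$

**Lemma 6.** Let $(A_\varepsilon,A')$ be $(\Phi(u_\varepsilon),\Phi(u'))$ or $(W(u_\varepsilon),W(u'))$. Then
$$|\langle\chi,(A_\varepsilon-A')\psi\rangle|\le C\varepsilon^{2\nu}\|H_\varepsilon^b\chi\|\,\|H^b\psi\|.$$
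If $A$ is either operator or its adjoint, then $[A\psi]\le C\|H_{\varepsilon'}^b\psi\|$ for $\varepsilon'\in\{0,\varepsilon\}$. The constants grow polynomially with $z$.

*Proof.* Since $a(v_j)=a(v_j)R_j$, (9) and (16) give
$$\|a(v)\psi\|\le C\sum_j\theta_j2^{-j(1+\nu)}\tau_j\,\|H_{\varepsilon'}^b\psi\|\le C\varepsilon^{2\nu}\|H_{\varepsilon'}^b\psi\|.$$
Moving $a^*(v)$ to the left proves the first claim for fields.

For $W_t=W(u'+tv)$, normal ordering gives the form identity
$$\tfrac d{dt}W_t=ia^*(v)W_t+iW_ta(v)-\operatorname{Re}\langle u'+tv,v\rangle W_t.$$
Integrate over $[0,1]$ and use (16).

For the second claim, split the one-particle vector as $u^<+u^>$ at $|k|=2^{j-1}$. Both $\Phi(u^<)$ and $W(u^<)$ commute with $R_j$. Both $\Phi(u^>)\psi$ and $(W(u^>)-1)\psi$ have norm at most $2\|u^>\|\,|\psi|_{1/2}$. Now apply (9) and (16). ∎

### 4.2 Proof of (b)

Call an $\varepsilon$-dependent pair of operators $(Y,Y')$ *matched* if the following conditions hold uniformly in $\varepsilon$.

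1. $Y$ and $Y^*$ preserve $C^\infty(H_\varepsilon)$, with bounds $\|H_\varepsilon^rY^{(*)}\chi\|\le C_r\|H_\varepsilon^{b(r)}\chi\|$. The same holds for $Y'$ with respect to $H$.
2. $|\langle Y^*\chi,\psi\rangle-\langle\chi,Y'\psi\rangle|\le C\delta_\varepsilon\|H_\varepsilon^b\chi\|\,\|H^b\psi\|$.

Products of matched pairs are matched: add and subtract $\langle Y_1^*\chi,Y_2'\psi\rangle$.

The pair $(A_\varepsilon[\varphi],A'[\varphi])$ is matched. Condition 1 holds because commuting with the Hamiltonian differentiates $\varphi$, while (6) controls the fields.

For condition 2, put $\chi_t=e^{-itH_\varepsilon}\chi$, $\psi_t=e^{-itH}\psi$ and $G_t=e^{-itH_\varepsilon}-e^{-itH}$. The difference to be estimated is
$$\int\varphi(t)\Big(\langle A_\varepsilon^*\chi_t,G_t\psi\rangle+\langle\chi_t,(A_\varepsilon-A')\psi_t\rangle+\langle G_t\chi,A'\psi_t\rangle\Big)dt.$$
Lemma 6 bounds the middle term. It also verifies the hypothesis of Lemma 5 for the other two.

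The ground-state projections $(\Pi_\varepsilon,\Pi)$ are matched too. For small $\varepsilon$ they equal $\varphi_0(H_\varepsilon)$ and $\varphi_0(H)$ for one $\varphi_0\in C_c^\infty$. Use Fourier inversion, (8) and Lemma 5.

Let $(Y,Y')$ be the product of the smeared observables. Apply condition 2 to $(\Pi_\varepsilon Y\Pi_\varepsilon,\Pi Y'\Pi)$ with $\chi=\Omega_\varepsilon$ and $\psi=\Omega$. This gives
$$|\omega_\varepsilon(Y)-\omega(Y')|\,\langle\Omega_\varepsilon,\Omega\rangle\le C\delta_\varepsilon.$$
The overlap tends to one, which proves (b).

### 4.3 Proof of (c)

Split a vector $\psi$ at energy $E$. By (13), Duhamel's formula and (6),

$$\begin{aligned}&\|G_t\psi\|+\|(W(u_\varepsilon)-W(u))\psi\|\\&\qquad\le CE^b\big(|t|\varepsilon^{1/3}+\|u_\varepsilon-u\|\big)\|\psi\|+4\|\mathbf 1(H>E)\psi\|.\end{aligned}\tag{17}$$

So the unitary groups converge strongly, locally uniformly in time, and the Weyl operators converge strongly. Together with $\Omega_\varepsilon\to\Omega$, this gives convergence of the Weyl correlation functions.

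By Lemma 2 and interpolation, $\Omega_\varepsilon\to\Omega$ in every norm $|\cdot|_r$. This gives the statement for monomials.

Now let $\nu>0$ and $\mathcal E=\bigcup_{c>0}D(H^c)$. For $\psi\in\mathcal E$, taking $E$ to be a small power of $1/\varepsilon$ in (17) gives a power rate. It remains to show that $W=W(u)$ preserves $\mathcal E$.

We have $\|HQ_j\zeta\|\le C2^j|\zeta|_{n/2}$, and $W$ is bounded for $|\cdot|_{n/2}$. Write $W\psi=Q_jW\psi+R_{j+1}W\psi$ with $2^j\approx E^{1/2}$. The second estimate of Lemma 6 holds equally for $u$, and gives
$$\|\mathbf 1(H>E)W\psi\|\le CE^{-c}\|H^b\psi\|$$
for some $c>0$. For general $\psi\in\mathcal E$, first cut $\psi$ off at a small power of $E$. Thus $W\mathcal E\subset\mathcal E$. The energy tail bounds are unchanged by $e^{itH}$, so telescoping the product proves the rate.

### 4.4 Proof of (a)

The two states at scale $N$ are regular. They are therefore given by density matrices $\varrho_\varepsilon,\varrho$ on a fixed space $L^2(\mathbb R^{\ell/\varepsilon_N})$.

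Let $L_R$ project onto the Hermite functions of total degree at most $R$. By Lemma 2, all polynomial moments of both states are uniformly bounded. Hence, for every $r$,
$$\|\varrho_\varepsilon-L_R\varrho_\varepsilon L_R\|_1+\|\varrho-L_R\varrho L_R\|_1\le C_rR^{-r}.$$

Hermite matrix elements of a density matrix are integrals of its characteristic function against Schwartz functions whose seminorms grow polynomially in $R$. By (c) and dominated convergence these matrix elements converge. So $\|\varrho_\varepsilon-\varrho\|_1\to0$.

Apply (b) to one Weyl operator, with $\int\varphi=1$. The characteristic functions then differ by at most $C\delta_\varepsilon(1+|z|)^C$. Therefore
$$\|\varrho_\varepsilon-\varrho\|_1\le CR^C\delta_\varepsilon+C_rR^{-r}.$$
Optimizing in $R$, with $r$ large, gives $O(\delta_\varepsilon^{1-\eta})$.

To identify the GNS representation, we show that $\bigcup_N\mathcal V_N$ is dense in $\mathsf H^{1/2}(\mathbb T)$. Its complexification contains
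$$\sum_{x\in\varepsilon\mathbb Z}e^{ikx}s((y-x)/\varepsilon)=\sum_l\hat s(\varepsilon k+2\pi l)e^{i(k+2\pi l/\varepsilon)y}.$$
The term $l=0$ tends to $e^{iky}$. For $l\ne0$ we have $\hat s(2\pi l)=0$. By Cauchy–Schwarz, the remaining terms have squared $\mathsf H^{1/2}$ norm at most
$$C|k|\int_{\operatorname{dist}(t,2\pi\mathbb Z)\le\varepsilon|k|}|t|\,|\hat s'(t)|^2dt.$$
This tends to zero because $xs\in\mathsf H^{1/2}$. Hence the wavelet Weyl operators act irreducibly on Fock space, and $\Omega$ is cyclic.

Finally, suppose $s\notin\mathsf H^{1/2}$. For large $N$, the periodization $g$ of $s(\cdot/\varepsilon_N)$ is not in $\mathsf H^{1/2}(\mathbb T)$. For $z=(0,g)$, Fatou's lemma gives $\|u_\varepsilon\|\to\infty$. Testing on coherent vectors shows that $W(tu_\varepsilon)\to0$ weakly for every $t\ne0$. Since $\Omega_\varepsilon\to\Omega$ in norm, $\omega_\varepsilon(e^{itX_\varepsilon(z)})\to0$ for $t\neq0$. No limit point is regular. ∎

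## 5. Proof of Theorem 1(d)

Let $\chi$ be a unit eigenvector for $E_i(\varepsilon)$, and let $\psi$ be its projection onto $\ker(H-E_i)$. Norm resolvent convergence gives $\|\chi-\psi\|\to0$. With $d_j$ as in (15),
$$(E_i(\varepsilon)-E_i)\|\psi\|^2=\sum_jd_j,\qquad|d_j|\le C\theta_j2^{-j}\tau_j^2,$$
where the bound follows from (9) applied to both vectors.

It suffices to argue along subsequences. By finite multiplicity and Lemma 2, we may assume that $\chi,\psi\to\psi_*$ in every norm $|\cdot|_r$.

For fixed $J$, the indices outside $J\le j\le\log_2(1/\varepsilon)-J$ contribute $O_J(\varepsilon^2|\log\varepsilon|^{n-2})$. So we need only evaluate $d_j$ up to $o(\varepsilon^2j^{n-2})$, in the regime $j\to\infty$, $\varepsilon2^j\to0$.

Fix $\eta>0$. Choose a unit vector $\psi_\eta$, polynomial in finitely many modes $|k|\le k_0$, with $|\psi_\eta-\psi_*|_{n/2}<\eta$.

Call an $n$-tuple in (4) *typical* if all but two of its entries satisfy $k_0<|k|\le2^j/j$. Let $v$ and $f$ be the parts of $\Delta_jV$ and $F_j$ supported on typical $n$-tuples. For the atypical tuples, one of the sums of size $O(j)$ in Lemma 1 becomes $O(\log j)$. Monomials of lower degree lose a factor $j$. Thus
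$$\|\Delta_jV-v\|=o(\tau_j),\qquad\|F_j-f\|=o(\theta_j\tau_j).$$
The vectors $v,f$ involve different modes from $\psi_\eta$, so their products with $\psi_\eta$ are tensor products.

Apply $\Delta_j$ to (12). The first and third terms on its right side are $O(2^{-j})$, by (11). In the middle term, replace the eigenvector by $\psi_\eta$ using (F1). In our regime we eventually obtain

$$B\Delta_j\psi=-v\otimes\psi_\eta+O(\eta\tau_j),\qquad B_\varepsilon\Delta_j\chi=-v\otimes\psi_\eta+O(\eta\tau_j).\tag{18}$$

Likewise, $F_j\psi$ and $F_jQ_{j-1}\chi$ both equal $f\otimes\psi_\eta+O(\eta\theta_j\tau_j)$. The implied constants do not depend on $\eta$.

Let $\mathsf k$ denote multiplication by $\max_i|k_i|$. For the two large momenta, $\gamma_\varepsilon/\gamma=1-\frac{\varepsilon^2\mathsf k^2}{24}(1+o(1))$. Hence, uniformly on the relevant supports and using (5),
$$B\sim B_\varepsilon\sim2\mathsf k,\qquad(B_\varepsilon-B)B^{-1}\sim-\frac{\varepsilon^2\mathsf k^2}{24},\qquad f\sim\frac{\varepsilon^2\mathsf k^2}{24}\,v.$$
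By (18) and (3), both $\Delta_j\psi$ and $\Delta_j\chi$ equal $-(2\mathsf k)^{-1}v\otimes\psi_\eta+O(\eta2^{-j}\tau_j)$. Each of the three terms of (15) is therefore
$$-\frac{\varepsilon^2}{48}\langle v,\mathsf kv\rangle+O(\eta\,\varepsilon^2j^{n-2}).$$

It remains to evaluate (4) with the weight $\mathsf k$. There are $\binom n2$ positions for the two large momenta, and
$$\sum_{2^{j-1}<|k|\le2^j}\frac1{4|k|}\sim\frac{\ell\log2}{4\pi},\qquad\sum_{k_0<|k|\le2^j/j}\frac1{2\gamma(k)}\sim\frac{\ell j\log2}{2\pi}.$$
Since $\eta$ is arbitrary,
$$d_j=-\frac{\varepsilon^2}{16}\,\lambda^2n!\binom n2\frac{\ell\log2}{4\pi}\Big(\frac{j\log2}{2\pi}\Big)^{n-2}(1+o(1)).$$
Summing over $j\le\log_2(1/\varepsilon)$ proves (d). ∎

## 6. Proof of Theorem 2

We use lattice units. Put $h=\varepsilon H_\varepsilon$, so that times satisfy $|t|\le t_0/\varepsilon$. Let $\Lambda$ be the lattice, and put
$$T=1+h-\inf h,\qquad y_x=g^{1/n}q_x.$$
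The operator $h$ has compact resolvent and Schwartz eigenfunctions.

As in [9, 10], we cut off large fields. We cut off the on-site potential and leave the bonds unchanged, which preserves the velocity.

### Step 1. A local energy bound

We claim that

$$y_x^n\le CT.\tag{19}$$

The Feynman–Kac measure for $\operatorname{Tr}e^{-th}$ describes a nearest-neighbour ferromagnet on an even torus, whose spins are periodic paths. It is reflection positive across bond midplanes. The chessboard estimate [15] therefore gives
$$\langle F(q_x)\rangle\le\Big\langle\prod_{x'}F(q_{x'})\Big\rangle^{1/|\Lambda|}\qquad(F\ge0).$$
Take $F(q)=\exp(\frac g2\int_0^tq^n)$ and let $t\to\infty$. This yields

$$\inf\big(h-\tfrac g2q_x^n\big)-\inf h\ge|\Lambda|^{-1}\Big(\inf\big(h-\tfrac g2\textstyle\sum_{x'}q_{x'}^n\big)-\inf h\Big).$$

Let $e_*$ be the ground-state energy of (1) with $U$ replaced by $gq^2/4$. In that Gaussian state $q_x$ has variance $O(|\log\varepsilon|)$, because $g\ge c\varepsilon^2$ and $\ell\ge c$. Using it as a trial state gives
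$$\inf h\le e_*+g|\Lambda||\log\varepsilon|^C.$$
On the other hand, $U-\frac g2q^n-\frac g4q^2\ge-g|\log\varepsilon|^C$. Hence
$$\inf\big(h-\tfrac g2\textstyle\sum_{x'}q_{x'}^n\big)\ge e_*-g|\Lambda||\log\varepsilon|^C.$$
Since $g|\log\varepsilon|^C\to0$, (19) follows.

### Step 2. Higher energy bounds

We claim that, for every $s\ge0$,

$$\|T^sy_xT^{-s-1/n}\|\le C_s.\tag{20}$$

The case $s=0$ follows from (19) and operator monotonicity of $t^{2/n}$.

The equation of motion is
$$[T,[T,y_x]]=-(\Delta y)_x+g^{1/n}U'(q_x)=:J_x,$$
where $\Delta$ is the lattice Laplacian. The operator $J_x$ is a combination of boundedly many powers $y_{x'}^i$, $i\le n-1$, with bounded coefficients.

Let $\Pi_i=\mathbf 1(2^i\le T<2^{i+1})$. For $i\ge j+2$, separation of the spectral intervals gives
$$\|\Pi_iY\Pi_j\|\le2^{1-i}\|\Pi_i[T,Y]\Pi_j\|.$$
Suppose that, for some $a\ge\frac12$ and all $x$,

$$\|\Pi_iJ_x\Pi_j\|\le C2^{-(a-1)i+aj}.\tag{21}$$

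This holds for $a=\frac12$, since $|J_x|\le CT$ by (19).

Applying the separation inequality twice gives $\|\Pi_iy_x\Pi_j\|\le C2^{-(a+1)(i-j)}$ for $i\ge j+2$. For $i\le j+1$, the $(i,j)$ block of the operator in (20) has norm at most $C2^{s(i-j)}$, by the case $s=0$. Schur's test proves (20) for $0<s<a+1$.

Now apply (20) successively with $s=a,\,a+\frac1n,\dots,a+\frac{n-2}n$. This gives $\|T^aJ_xT^{-a-1}\|\le C$, which implies (21) with $a+1$ in place of $a$. Induction proves (20).

Call a family of vectors *moderate* if there is one $c$ such that $\|T^s\psi\|\le C_s\varepsilon^{-c}$ for all $s$. The unit vectors in the spectral subspace of Theorem 2 are moderate. By (20) and $p_x=i[T,q_x]$, moderate families are preserved by $q_x$, $p_x$ and $e^{ith}$. In particular they consist of Schwartz functions.

We write $O(\varepsilon^\infty)$ for a quantity bounded by every power of $\varepsilon$. All such bounds below are uniform in the sites and times.

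### Step 3. Truncation

Put $\eta=\alpha/n^2$ and $R=g^{-1/n}\varepsilon^{-\eta}$. Choose a real $\zeta\in C_c^\infty$ equal to one on $[-1,1]$. Let $\tilde h$ be (1) with $U$ replaced by $\tilde U(q)=U(q)\zeta(q/R)$.

For every $k$ we have $|U(q_x)-\tilde U(q_x)|\le C\varepsilon^{\eta k}|y_x|^{n+k}$. There are polynomially many sites. Thus (20) and Duhamel's formula give, for moderate $\psi$,

$$\|(e^{-ith}-e^{-it\tilde h})\psi\|=O(\varepsilon^\infty).\tag{22}$$

Write $\tilde U'(q)=\int e^{iwq}F(w)\,dw$. By scaling,
$$\kappa:=\int|wF(w)|\,dw\le CgR^{n-2}\le C\varepsilon^{\alpha/n}.$$
For self-adjoint $Y,Y'$ with bounded difference, it follows that

$$\|\tilde U'(Y)-\tilde U'(Y')\|\le\kappa\|Y-Y'\|.\tag{23}$$

This way of measuring the anharmonicity comes from [8].

### Step 4. The light cone of the truncated dynamics

On $\mathbb Z^d$, let $G(t,x)$ have Fourier transform $\sin(t\varpi)/\varpi$, where $\varpi^2=\sum_iw_i^2$ and $w_i=2\sin(k_i/2)$. This transform is entire and periodic in $k$. For complex $k$,
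$$(\operatorname{Im}\varpi)^2=\tfrac12\big(|\varpi^2|-\operatorname{Re}\varpi^2\big)\le|\operatorname{Im}w|^2\le4\sinh^2(|\operatorname{Im}k|/2).$$

Put $\theta=\varepsilon^{2\beta}$. Shift the contour by $i(\theta+\theta^2)x/|x|$ and sum over $x$. For small $\varepsilon$ and $l=0,1,2$, we get

$$\sum_xe^{\theta|x|}|\partial_t^lG(t,x)|\le C\theta^{-2d}(1+|t|)\,e^{(\theta+2\theta^2)|t|}.\tag{24}$$

Periodization gives the same bound on the torus, with the torus distance.

Let tildes denote evolution with $\tilde h$, which preserves Schwartz space. Let $q_x^0(t)=\sum_{x'}\big(\dot G(t,x-x')q_{x'}+G(t,x-x')p_{x'}\big)$ be the free evolution. Variation of constants gives
$$\tilde q_x(t)=q_x^0(t)-\int_0^t\sum_{x'}G(t-t',x-x')\,\tilde U'(\tilde q_{x'}(t'))\,dt'.$$
The integral is a bounded operator. The formula for $\tilde p_x(t)$ is obtained by differentiating the kernels in time.

Let $z'$ be $q_{x_0}$ or $p_{x_0}$, and put $W=e^{i\tau'z'}$. Define $u_x(t)=\|W^*\tilde q_x(t)W-\tilde q_x(t)\|$, which is locally bounded. Conjugation by $W$ shifts $q_x^0(t)$ by a scalar. By (23), for $t\ge0$,
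$$u_x(t)\le|\tau'|\,(|G|+|\dot G|)(t,x-x_0)+\kappa\int_0^t\sum_{x'}|G(t-t',x-x')|\,u_{x'}(t')\,dt'.$$

Let $M$ be the supremum of $e^{\theta|x-x_0|-(\theta+3\theta^2)t}u_x(t)$ over $x$ and $0\le t\le t_0/\varepsilon$. By (24),
$$M\le C|\tau'|\theta^{-2d-2}+C\kappa\theta^{-2d-4}M.$$
Our choice of $\beta$ gives $\kappa\theta^{-2d-4}\le C\varepsilon^{\alpha/(2n)}$. Hence $M\le C|\tau'|\theta^{-2d-2}$ for small $\varepsilon$. Substituting this into the formula for $\tilde p_x$ gives the same bound for momenta. Negative times are treated in the same way.

Suppose $|x-x_0|\ge|t|+\varepsilon^{\beta-1}$, which is the hypothesis of the theorem in lattice units. Then
$$\theta|x-x_0|-(\theta+3\theta^2)|t|\ge\tfrac12\varepsilon^{3\beta-1},$$
and $3\beta<1$. Let $z$ be $q_x$ or $p_x$. We conclude that
$$\big\|[e^{i\tau\tilde z(t)},e^{i\tau'z'}]\big\|\le|\tau\tau'|\,O(\varepsilon^\infty).$$
Dividing by $\tau'$ and letting $\tau'\to0$ gives, as a form on $D(z')$,

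$$\big\|[e^{i\tau\tilde z(t)},z']\big\|\le|\tau|\,O(\varepsilon^\infty).\tag{25}$$

### Step 5. Removing the truncation

Let $\chi,\psi$ be moderate. Then
$$\langle\chi,[z(t),z']\psi\rangle=\langle e^{-ith}\chi,z\,e^{-ith}z'\psi\rangle-\langle e^{-ith}z'\chi,z\,e^{-ith}\psi\rangle.$$
Replace $z$ by $(e^{i\tau z}-1)/(i\tau)$ with $\tau=\varepsilon^K$. The error is $O(\varepsilon^{K-c})$, with $c$ independent of $K$. Next replace $h$ by $\tilde h$ using (22), and apply (25). Since $K$ is arbitrary, the matrix element is $O(\varepsilon^\infty)$.

Take $\chi=[z(t),z']\psi$, which is moderate. Then $\|\chi\|=O(\varepsilon^\infty)$. Since $\|T^s\chi\|^2\le\|\chi\|\,\|T^{2s}\chi\|$, also $\|T^s\chi\|=O(\varepsilon^\infty)$ for every $s$.

By Leibniz's rule, $[A(t),A']$ is a sum of at most $k^2$ terms $M_1[z(t),z']M_2$, where $M_1,M_2$ are products of fields at times $0$ and $t$. The factor $M_2$ preserves moderate families. By (20), the factor $M_1$ preserves the bounds $O(\varepsilon^\infty)$ just obtained. This proves Theorem 2. ∎
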